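# Siladić's identity in every degree, and a product refinement of Primc's nine-colour identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dousse's paper *The method of weighted words revisited* refines identities of Siladić, Primc and Andrews. We extend the Siladić refinement, and Konan's generalisation of it, from degree two to every degree. This answers a question of Konan, and the lemma behind it yields all three of Dousse's theorems. We then prove a two-parameter product formula for Primc's 9×9 difference conditions. It lies outside the range of the Dousse–Konan formula.

We write $(a;q)_n=\prod_{0\le i<n}(1-aq^i)$ and $(a,b;q)_\infty=(a;q)_\infty(b;q)_\infty$. The symbol $\chi(P)$ is 1 if $P$ holds and 0 otherwise.

## 1. Known results and new theorems

### 1.1 Siladić's identity

Dousse [2] showed that certain partitions in the colours $a,b,ab,a^2,b^2$ have generating function $(-aq,-bq;q)_\infty$. Konan extended this to any number of primary colours [7], and then to the following setting [8].

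Let $C$ be a finite set of *letters*, let $\epsilon:C^2\to\{0,1\}$ be arbitrary, and fix $\rho\in\{0,1\}$. For a word $v$, put $\operatorname{maj}(v)=\sum_i i\,\epsilon(v_i,v_{i+1})$. Konan uses parts $k$ of colour $c$ and parts $2k+\epsilon(c,c')$ of colour $cc'$, with $k\ge\rho$. The minimal differences are as follows, where $\epsilon_i=\epsilon(c_i,c_{i+1})$.

| consecutive colours | $c_1,\ c_2$ | $c_1,\ c_2c_3$ | $c_1c_2,\ c_3$ | $c_1c_2,\ c_3c_4$ |
|---|---|---|---|---|
| minimal difference | $1+\epsilon_1$ | $\epsilon_1+\epsilon_2$ | $1+\epsilon_1+\epsilon_2$ | $\epsilon_1+2\epsilon_2+\epsilon_3$ |

By his theorem, the partitions whose colours spell a given word $W$ of length $L$ have generating function $q^{\rho L+\operatorname{maj}(W)}/(q;q)_L$.

This is a theorem of *degree two*: a colour has at most two letters. At the end of [9], Konan asks for difference conditions defining "regular partitions" of any degree, matching his flat partitions of that degree. He also raises the related problem of extending the theorem above to any degree. We solve both problems.

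Add a blank symbol $g\notin C$, with $\epsilon(c,g)=1$ and $\epsilon(g,c)=\epsilon(g,g)=0$ for $c\in C$. Fix a degree $m\ge1$. A *colour* is a word $w\in(C\cup\{g\})^m$. A *part of colour* $w$ is an integer
$$m\ell+\operatorname{maj}(w),\qquad \ell\ge\rho\,\chi(w_m\neq g).$$
Put
$$H(w,w')=\sum_{i=1}^{m-1}i\,\epsilon(w_i,w_{i+1})+m\,\epsilon(w_m,w'_1)+\sum_{i=1}^{m-1}(m-i)\,\epsilon(w'_i,w'_{i+1}).$$
If $w$ ends with $cg^j$ and $w'$ begins with $g^{j'}c'$, where $c,c'\in C$, put
$$\delta(w,w')=\chi\big(j+j'+\epsilon(c,c')>m\big).$$

A *regular partition of degree* $m$ is a finite sequence $\lambda$ of parts, none of colour $g^m$, such that consecutive parts, of colours $w$ and $w'$, satisfy
$$\lambda_i-\lambda_{i+1}\ge H(w,w')+m\,\delta(w,w').$$
Its *word* is obtained by concatenating the colours and deleting the blanks. Let $|\lambda|$ be the sum of its parts and $r(\lambda)$ their number.

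**Theorem A.** *For every $m\ge1$ and every word $W\in C^L$,*
$$\sum_{\lambda}q^{|\lambda|}\prod_{i=0}^{r(\lambda)-1}(1+\tau q^{-mi})=\frac{q^{\rho L+\operatorname{maj}(W)}}{(q;q)_L}\prod_{i=0}^{L-1}(1+\tau q^{-i}),\tag{1}$$
*where $\lambda$ runs over the regular partitions of degree $m$ with word $W$.*

*In particular, let $\rho=1$, let $C$ be totally ordered, and let $\epsilon(c,c')=\chi(c<c')$ for $c\ne c'$. Treat the letters as commuting variables. Then for every $m$ the regular partitions of degree $m$ have generating function*
$$\prod_{\epsilon(c,c)=1}(-cq;q)_\infty\prod_{\epsilon(c,c)=0}\frac1{(cq;q)_\infty}.$$

Konan's identity above is the case $m=2$, $\tau=0$. The parameter $\tau$ also determines the distribution of the number of parts.

### 1.2 Primc's identities

Take $n^2$ colours $ik$, with $0\le i,k<n$, and put
$$\Delta(ik,i'k')=\chi(i\ge i')-\chi(i=k=i')+\chi(k\le k')-\chi(k=i'=k').$$
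A *Primc partition* is a finite sequence of coloured positive integers whose consecutive differences are at least $\Delta$. For $n=2$ and $n=3$ these are Primc's 4×4 and 9×9 matrices [10], in the form given in [4].

For $n=2$, give the colours $10,00,11,01$ the weights $a,1,c,d$. The Dousse–Lovejoy theorem [2, 5] says that the generating function is
$$\frac{(-aq,-dq;q^2)_\infty}{(q;q)_\infty(cq;q^2)_\infty}.\tag{2}$$

The conclusion of [2] asks for a refinement in the 9×9 case. The best result I know is that of Dousse and Konan [4]. For any $n$, they give the colour $ik$ the weight $\alpha_i\beta_k$, **subject to $\alpha_i\beta_i=1$ for all $i$**. They show that the generating function is the constant term in $\zeta$ of $\prod_i(-\zeta\alpha_iq,-\beta_i/\zeta;q)_\infty$. Unlike (2), this does not keep track of any diagonal colour $ii$. The next theorem does, and it gives a single product.

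**Theorem B.** *Let $n=3$. Give the colour $ik$ the weight $\alpha_i\beta_k$, where*
$$(\alpha_0,\alpha_1,\alpha_2)=(1,b,a),\qquad(\beta_0,\beta_1,\beta_2)=(1,aq,bq),$$
*and $a,b$ are independent. The generating function of Primc partitions is*
$$P=\frac{\prod_{j\ge1}(1+aq^j+a^2q^{2j})(1+bq^j+b^2q^{2j})}{(q;q)_\infty\,(abq^2,abq^3;q^3)_\infty}.$$

The formula of [4] applies only when $abq=1$.

For the dilated form, put $q=t^3$, $a=xt^{-2}$, $b=yt^{-1}$. A part $\lambda$ of colour $ik$ then has size $3\lambda+k-i$, which is Primc's dilation. The weights become:

| colour | 00 | 20, 01 | 10, 02 | 21 | 12 | 11, 22 |
|---|---|---|---|---|---|---|
| weight | $1$ | $x$ | $y$ | $x^2$ | $y^2$ | $xy$ |

Theorem B reads
$$P=\frac{(x^3t^3,\,y^3t^6;t^9)_\infty}{(xt,\,yt^2,\,t^3;t^3)_\infty\,(xyt^3,\,xyt^6;t^9)_\infty}.$$
At $x=y=1$ this is Primc's $1/(t;t)_\infty$.

**Sources of ideas.** Flat partitions of degree $m$, and their identification with those of degree one, are due to Konan [9]. Removing parts of a ground colour is an idea from [3, 4]. Section 3 weights a partition by its odd-indexed parts, as in Schmidt-type theorems (see [1]). The shape of Theorem B was suggested by the product for a two-variable cubic theta function in [6]. The proofs below do not rely on results from these papers.

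## 2. Proof of Theorem A

### 2.1 Removing blanks

Call a sequence of parts *grounded* if $\lambda_i-\lambda_{i+1}\ge H(w,w')$ for consecutive parts. Here the colour $g^m$ is allowed.

Unfold a part $m\ell+\operatorname{maj}(w)$ into $m$ *entries* $(w_i,\ell_i)$, where $\ell_m=\ell$ and $\ell_i-\ell_{i+1}=\epsilon(w_i,w_{i+1})$. The *levels* $\ell_i$ add up to the part. For two parts $\lambda,\lambda'$ of colours $w,w'$,
$$\lambda-\lambda'-H(w,w')=m\big(\ell_m-\ell'_1-\epsilon(w_m,w_1')\big).$$
So a grounded partition with $n$ parts is the same as a string $(v_1,\ell_1),\dots,(v_N,\ell_N)$, with $N=mn$, such that
$$\ell_i-\ell_{i+1}\ge\epsilon(v_i,v_{i+1})\ \text{ with equality unless } m\mid i,\qquad \ell_N\ge\rho\,\chi(v_N\ne g).\tag{3}$$
The place after the first $i$ entries is a *boundary* if $m\mid i$. The partition is *flat* if all the inequalities in (3) are equalities.

**Lemma 1.** *Every grounded partition arises in exactly one way from a regular partition by inserting, for each $k\ge0$, a multiple of $m$ entries $(g,k)$. Every finite choice of such insertions gives a grounded partition.*

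*Proof.* Levels weakly decrease, and they drop strictly from a letter to a blank. So the entries $(g,k)$ form a run, of length $\mu_k\ge0$, placed directly after the entries of level greater than $k$. Let $\alpha$ and $\beta$ be the entries just before and after this run, when they exist. Then $\ell(\alpha)>k\ge\ell(\beta)$.

*Insertion.* We claim that adding $m$ entries to the run preserves (3). It changes no position modulo $m$, so the claim is clear if $\mu_k>0$.

Suppose $\mu_k=0$. At a boundary only inequalities are required, and they follow from $\ell(\alpha)>k\ge\ell(\beta)$. Away from a boundary, $\ell(\alpha)-\ell(\beta)=\epsilon(\alpha,\beta)\le1$. Hence $\alpha$ is a letter of level $k+1$ and $\beta$ has level $k$, so both new equalities hold.

*Deletion.* We determine when removing $m$ entries from the run preserves (3).

- If $\mu_k>m$, it always does.
- If $\mu_k=m$ and the run starts at a boundary, it does, since $\ell(\alpha)>k\ge\ell(\beta)$.
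- If $\mu_k=m$ and the run starts elsewhere, then (3) forces $\alpha,\beta$ to be letters of levels $k+1,k$. Deletion is possible exactly when $\epsilon(\alpha,\beta)=1$.

This criterion depends only on $\mu_k$, the position of the run modulo $m$, and the subsequence of letters with their levels. Operations at other levels change none of these. So each grounded partition arises uniquely by insertions from one that admits no deletion.

It remains to identify the partitions that admit no deletion. A part of colour $g^m$ always permits one. If there is no such part, a run of length at least $m$ must consist of the last $j$ entries of one part and the first $j'$ entries of the next. These lie at the same level exactly when the two parts differ by $H(w,w')$. The run is then deletable exactly when $j+j'+\epsilon(c,c')>m$. Differences are congruent to $H$ modulo $m$, so the partitions admitting no deletion are the regular ones. ∎

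### 2.2 Counting

Put $Q=q^m$. Let wt be any weight that depends only on the colour sequence and is unchanged by the insertions. For example, it may depend on the word and on the position of each letter within its colour. Let $F_m(n)$ be the sum of $\mathrm{wt}\cdot q^{\text{size}}$ over flat partitions with $n$ parts.

One unit of slack in (3) at position $mj$ adds $mj$ to the size. So grounded partitions with $n$ parts have generating function $F_m(n)/(Q;Q)_n$. Lemma 1 gives
$$\sum_{n\ge0}\frac{F_m(n)\zeta^n}{(Q;Q)_n}=\frac1{(\zeta;Q)_\infty}\sum_{\lambda\text{ regular}}\mathrm{wt}(\lambda)\,q^{|\lambda|}\zeta^{r(\lambda)}.$$
Use $1/(\zeta;Q)_\infty=\sum_j\zeta^j/(Q;Q)_j$ and compare coefficients:
$$F_m(n)=\sum_{\lambda\text{ regular}}\mathrm{wt}(\lambda)\,q^{|\lambda|}\prod_{i=0}^{r(\lambda)-1}(1-Q^{n-i}).\tag{4}$$

Now let wt be the indicator of having word $W$. Flatness of a string does not involve $m$, so $F_m(n)=F_1(mn)$.

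For $m=1$ we have $H=\epsilon$ and $\delta=0$. The regular partitions with word $W$ then have $L$ parts and generating function $q^{\rho L+\operatorname{maj}(W)}/(q;q)_L$.

Apply (4) to both sides of $F_m(n)=F_1(mn)$. This proves (1) at $\tau=-q^{mn}$ for every $n\ge0$. Both sides of (1) are polynomials in $\tau$ of degree at most $L$, so (1) holds identically.

At $\tau=0$, identity (1) shows that the generating function does not depend on $m$. The stated product is evident for $m=1$. ∎

For $\rho=1$, let $n\to\infty$ in (4), ignoring trailing zero parts. This shows that regular and flat partitions of degree $m$, with given word and size, are equinumerous, as asked in [9].

### 2.3 The three theorems of [2]

**Siladić.** Let $m=2$. The colours $cg$ and $gc$ give the odd and the even parts of colour $c$. The only possibly nonzero values of $\delta$ are $\delta(cg,gc')=\epsilon(c,c')$. In each case, $H+2\delta$ is the least integer of the forced parity that is at least the entry of Konan's table. Dousse's theorem is the case $\rho=1$, $C=\{a<b\}$, $\epsilon(c,c')=\chi(c\le c')$, with $ab$ and $ba$ identified.

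**Andrews' theorems for overpartitions.** Let $\rho=1$, $C=\{c\}$ and $\epsilon(c,c)=1$. A colour other than $g^m$ is a nonempty set $S\subseteq\{1,\dots,m\}$ of positions. Its parts are $m\nu+\sum_{p\in S}p$ with $\nu\ge0$. Regularity reads
$$\nu_i-\nu_{i+1}\ge|S_{i+1}|+\chi(\max S_i<\min S_{i+1}).$$
Give a letter in position $p$ the weight $u_pq^{-p}$. The size of a flat string is the sum of the indices of its letters, so $F_m(n)=\prod_p(-u_p;Q)_n$. Interpolating (4) as before, for each monomial in the $u_p$, gives
$$\sum_\lambda Q^{\sum_i\nu_i}\prod_i\prod_{p\in S_i}u_p\prod_{i=0}^{r(\lambda)-1}(1+\tau Q^{-i})=\prod_{p=1}^m\frac{(-u_p;Q)_\infty}{(\tau u_p;Q)_\infty}.$$
Choosing the term $\tau Q^{-i}$ means that part $i+1$ is not overlined and that the minimal difference before it is lowered by 1. This is the overpartition theorem of [2].

**Primc, four colours.** Let $\rho=1$, $m=2$, $C=\{x\}$ and $\epsilon(x,x)=0$. Give the colours $xg,gg,xx,gx$ the weights $a,1,c,d$. Each deletion just removes a part of colour $gg$, so (4) applies. The rows of $H$ are
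$$(2,1,1,1),\quad(1,0,0,0),\quad(1,2,0,2),\quad(1,2,0,2),$$
and $\delta=0$. A regular partition is therefore a free choice of distinct odd parts $xg$, distinct even parts $gx$, and even parts $xx$. So
$$F_2(\infty)=\frac{(-aq,-dq^2;q^2)_\infty}{(cq^2;q^2)_\infty}.$$
Lowering the parts of colours $xx$ and $gx$ by 1 turns $H$ into Primc's 4×4 matrix. Allowing arbitrary slack in the differences multiplies by $1/(q;q)_\infty$. This gives (2).

## 3. Proof of Theorem B

Put
$$q=t^3,\quad X=aq=xt,\quad Y=bq=yt^2,\quad \varphi(X)=1+X+X^2,\quad \Phi(X)=\prod_{k\ge0}\varphi(Xq^k).$$
We first express $P$ through a product of matrices. Two symmetries then determine it up to a function of $XY$. We find that function by letting $X$ grow.

### 3.1 Reduction to 3-strict partitions

A *3-strict partition* is a sequence $s_1\ge s_2\ge\cdots$, eventually zero, in which $s_j=s_{j+1}$ only if $3\mid s_j$. Put $\sigma_j=s_j-s_{j+1}+s_{j+2}-\cdots\pmod 3$. Let $\omega(0)=1$, $\omega(1)=x$, $\omega(2)=y$, and define
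$$S=\sum_{s\text{ 3-strict}}t^{s_1+s_3+\cdots}\prod_j\omega(\sigma_j).$$

**Lemma 2.** $P=(q;q)_\infty S$.

*Proof.* Pad each Primc partition with zeros of colour $00$. We have $\Delta(ik,00)=\chi(ik\ne00)$, so the padded sequences are exactly the sequences that satisfy the difference conditions and end in zeros of colour $00$. Fix the colour sequence $(i_pk_p)_{p\ge1}$, and let $T$ be the weight of the minimal partition with these colours. This colour sequence contributes $T/(q;q)_\infty$ to $P$.

Associate with it the residues $\sigma_{2p-1}=-i_p$ and $\sigma_{2p}=k_p$. Then $\prod_j\omega(\sigma_j)$ is its dilated colour weight.

Since $s_j\equiv\sigma_j+\sigma_{j+1}$, the 3-strict partitions with these residues are given by $s_j-s_{j+1}=d_j+3n_j$ with $n_j\ge0$. Here $d_j\in\{1,2,3\}$ is congruent to $\sigma_j-\sigma_{j+2}$, except that $d_j=0$ if $\sigma_j\equiv-\sigma_{j+1}\equiv\sigma_{j+2}$. Explicitly,
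$$\begin{aligned}d_{2p-1}&=i_{p+1}-i_p+3\chi(i_p\ge i_{p+1})-3\chi(i_p=k_p=i_{p+1}),\\ d_{2p}&=k_p-k_{p+1}+3\chi(k_p\le k_{p+1})-3\chi(k_p=i_{p+1}=k_{p+1}).\end{aligned}$$
The sum $d_{2p-1}+d_{2p}$ is the minimal difference of the dilated parts. So when all $n_j=0$, the numbers $s_1,s_3,\dots$ are the dilated parts of the minimal partition.

Each $n_j$ contributes $q^{\lceil j/2\rceil n_j}$. The contribution to $S$ is therefore $T/(q;q)_\infty^2$. ∎

### 3.2 A matrix recursion

Choose representatives $I=\{0,1,2\}$ or $I=\{-1,0,1\}$ for the residues modulo 3. For $\sigma\in I$, consider the two-component vector
$$V_\sigma=\sum\big(t^{s_1+s_3+\cdots},\ t^{\sigma+s_2+s_4+\cdots}\big)\prod_j\omega(\sigma_j),$$
summed over 3-strict partitions with $\sigma_1\equiv\sigma$ and $s_1\le n$. For $n=0$ we have $V_0=\mathbf 1=(1,1)$, and the other two vectors vanish.

Define $W_\sigma=\omega(\sigma)t^\sigma$ and the linear map $N_k(f_1,f_2)=(q^kf_2,f_1)$, so that $N_k^2=q^k$.

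Let $n=\sigma+\sigma'+3k$ with $\sigma,\sigma'\in I$. Adding a new largest part $n$ changes the residue $\sigma_1$ from $\sigma'$ to $\sigma$. So raising the bound from $n-1$ to $n$ has the effect
$$V_\sigma\longmapsto V_\sigma+W_\sigma N_kV_{\sigma'}.$$
On the right, $V_{\sigma'}$ is the old value if $3\nmid n$. It is the new value if $3\mid n$, because the part $n$ may then repeat.

Let $[\sigma\sigma']$ denote this update together with the one having $\sigma,\sigma'$ exchanged (a single update if $\sigma=\sigma'$). Updates on disjoint sets of indices commute, so we may group them into *stages* according to $k$.

- For $I=\{0,1,2\}$, the weights $W_\sigma$ are $1,X,Y$. Stage $k\ge1$ is $[00],[01],[11],[02],[12],[22]$, in this order. Stage 0 omits $[00]$. (The update $[22]$ for $n=1$ acts on a zero vector.)
- For $I=\{-1,0,1\}$, the weights are $U,1,X$, where $U=Y/q$. Stage $k\ge1$ is $[--],[0-],[00],[+-],[0+],[++]$. Stage 0 is $[0+],[++]$.

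In both cases the first component of $\sum_\sigma V_\sigma$ tends to $S$. In particular $S=S(X,Y)\in\mathbb Z[[X,Y,q]]$.

Within stage $k$, write $z=N_k$ and use primes for the values at the end of the stage. All operators within one stage are functions of $z$, so they commute.

For $I=\{0,1,2\}$, put
$$A=(1-z)^{-1}V_0,\qquad B=V_1+XzA,\qquad D=V_2+Yz(A+zV_1),$$
except that $A=\mathbf 1$ at stage 0. Composing the updates gives
$$\begin{aligned}V_0'&=A+z(V_1+V_2),\\ (1-XYz^2)V_1'&=(1+Xz)B+XzD,\\ V_2'&=(1+Yz)(D+YzV_1').\end{aligned}\tag{5}$$

### 3.3 Two symmetries

**Lemma 3.** $S(X,Y)=S(Y,X)$.

*Proof.* Put $e=X+Y$, $\kappa=XY$, $\Lambda=V_1/X$ and $\Theta=V_1+V_2$. Then (5) becomes
$$\begin{aligned}V_0'&=A+z\Theta,\\ (1-\kappa z^2)\Lambda'&=z(1+ez)A+(1+\kappa z^3)\Lambda+z\Theta,\\ \Theta'&=\Theta+(e+\kappa z)(\Lambda'-\Lambda)+\kappa z^2(\Lambda-A).\end{aligned}$$
For the last line, use $D=\Theta-X\Lambda+YzA+\kappa z^2\Lambda$ and $z(D+\kappa z\Lambda')=\Lambda'-(1+Xz)(\Lambda+zA)$.

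This recursion is symmetric in $X,Y$, and so are the initial values $A=\mathbf 1$, $\Lambda=\Theta=0$. Hence $V_0+\Theta$ is symmetric after every stage. ∎

**Lemma 4.** *The series $S(X,qU)/\varphi(X)$ is symmetric in $X$ and $U$.*

*Proof.* Use $I=\{-1,0,1\}$ and put $\Sigma=V_-+V_0+V_+$. A stage $k\ge1$ reads
$$(1-UXz^2)V_-'=V_-+Uz\Sigma,\qquad V_0'=E+zK,\qquad V_+'=(1+Xz)(K+XzE),$$
where $E=(1-z)^{-1}\big(V_0+z(1+Uz)V_-\big)$ and $K=V_++XzV_-'$.

Put $e=U+X$, $p=UX$, $\Lambda=V_-/U$ and $\Psi=V_0+(1+U)V_-$. Then
$$E=(1-z)^{-1}\Psi-U(1+U+Uz)\Lambda,\qquad K=\Sigma-\Psi+U^2\Lambda+pz\Lambda'.$$
Substitute these into
$$\Psi'=E+zK+U(1+U)\Lambda',\qquad \Sigma'=U\Lambda'+(1+Xz+X^2z^2)E+(1+z+Xz)K.$$
Using $z\Sigma+pz^2\Lambda'=\Lambda'-\Lambda$, we obtain
$$\begin{aligned}(1-pz^2)\Lambda'&=\Lambda+z\Sigma,\\ \Psi'&=\frac{1-z+z^2}{1-z}\Psi+\varphi(U)(\Lambda'-\Lambda),\\ \Sigma'&=(1+z)\Sigma+\frac{\varphi(X)z^2}{1-z}\Psi+(e+pz+pz^2)\Lambda'-\big(e+pz+pez^2+p^2z^2(1+z)\big)\Lambda.\end{aligned}$$
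In the variables $\big(\Lambda/\varphi(X),\ \Psi,\ \Sigma/\varphi(X)\big)$, the coefficients involve $U$ and $X$ only through $e$, $p$ and $\varphi(U)\varphi(X)$.

After stage 0 we have $V_-=0$, $V_0=\mathbf 1$ and $V_+=(X+X^2)\mathbf 1$. So these variables start at $(0,\mathbf 1,\mathbf 1)$. Hence $\Sigma/\varphi(X)$ is symmetric after every stage. ∎

Let $G(X,Y)=S(X,Y)/(\Phi(X)\Phi(Y))$. Since $\Phi(X)=\varphi(X)\Phi(qX)$, Lemmas 4 and 3 give
$$G(X,qU)=G(U,qX)=G(qX,U).$$
So the coefficient of $X^iY^j$ in $G$ vanishes unless $i=j$. We may therefore write
$$S(X,Y)=\Phi(X)\Phi(Y)\,G(XY),\qquad G(\kappa)\in\mathbb Z[[\kappa,q]].\tag{6}$$
The proof of Lemma 2 gives $G(0)=1/(q;q)_\infty^2$. It remains to prove that
$$\frac{G(\kappa)}{G(0)}=\Gamma,\qquad\text{where }\ \Gamma=\frac1{(\kappa,\kappa q;q^3)_\infty}=\frac{(\kappa q^2;q^3)_\infty}{(\kappa;q)_\infty}.\tag{7}$$

### 3.4 Leading coefficients

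Use (5) with $Y=\kappa/X$, so that the vectors are Laurent polynomials in $X$. After stage 0,
$$V_0=\mathbf 1,\qquad V_1=\frac{X(1+X+Y)}{1-\kappa}\mathbf 1,\qquad V_2=\frac{Y(1+Y)\varphi(X)}{1-\kappa}\mathbf 1.$$
By induction, after stage $k$ the degrees of $V_0,V_1,V_2$ are at most $k+1$, $k+2$, $k+1$. Let $u_k$ be the coefficient of $X^{k+1}$ in $V_0$, and $v_k$ that of $X^{k+2}$ in $V_1$. Then $u_0=0$, $v_0=\mathbf 1/(1-\kappa)$, and
$$u_k=N_kv_{k-1},\qquad(1-\kappa q^k)v_k=N_k\big(v_{k-1}+N_k(1-N_k)^{-1}u_{k-1}\big).$$

Put
$$\Pi_k=N_k\cdots N_1,\qquad M_k=\Pi_{k-1}^{-1}N_k\Pi_{k-1},\qquad h_k(\kappa)=(\kappa;q)_{k+1}\Pi_k^{-1}v_k.$$
Then $h_0=h_1=\mathbf 1$, and for $k\ge2$,
$$h_k=h_{k-1}+(1-\kappa q^{k-1})M_k(1-M_k)^{-1}h_{k-2}.\tag{8}$$
From $N_{k+1}N_k=q^k\operatorname{diag}(q,1)$ we get
$$M_1=N_1,\qquad M_2=qN_0,\qquad M_{k+2}=qM_k.$$
So $h_k\equiv\mathbf 1\pmod q$, and $h_k$ converges in $\mathbb Z[\kappa][[q]]^2$ to a limit $h_\infty(\kappa)$.

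**Lemma 5.** $h_\infty(\kappa)=(\kappa q^2;q^3)_\infty\,h_\infty(0)$.

*Proof.* Put $\tilde h_k=h_k(\kappa q^3)$, $\xi_1=0$, and $\xi_k=(1-M_k)^{-1}\tilde h_{k-2}$ for $k\ge2$. Then
$$\tilde h_k=\tilde h_{k-1}+(1-\kappa q^{k+2})M_k\xi_k\qquad(k\ge1).$$
Let $\eta_k=\xi_k+M_{k-1}\xi_{k-1}$. We claim that $h_k=(1-\kappa q^2)\eta_k$ for $k\ge2$.

Since $M_2\mathbf 1=q\mathbf 1$, we have $\eta_2=\mathbf 1/(1-q)$ and $\eta_3=\eta_2+M_3(1-M_3)^{-1}\mathbf 1$. Comparison with (8) proves the claim for $k=2,3$.

For $k\ge4$, use $M_k=qM_{k-2}$. First,
$$\eta_k-\eta_{k-1}=M_k\xi_k+\tilde h_{k-2}-\tilde h_{k-3}-M_{k-2}\xi_{k-2}=M_k(\xi_k-\kappa q^{k-1}\xi_{k-2}).$$
Second,
$$\begin{aligned}(1-M_k)(\xi_k-\kappa q^{k-1}\xi_{k-2})&=\tilde h_{k-2}+\kappa q^kM_{k-2}\xi_{k-2}-\kappa q^{k-1}\xi_{k-2}\\ &=\tilde h_{k-3}+M_{k-2}\xi_{k-2}-\kappa q^{k-1}\xi_{k-2}\\ &=\tilde h_{k-3}-\tilde h_{k-4}+(1-\kappa q^{k-1})\xi_{k-2}\\ &=(1-\kappa q^{k-1})\eta_{k-2}.\end{aligned}$$
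So $\eta_k$ satisfies (8), which proves the claim.

Letting $k\to\infty$ gives $h_\infty(\kappa)=(1-\kappa q^2)h_\infty(\kappa q^3)$. Iterating this proves the lemma. ∎

### 3.5 Proof of (7)

A series in $\mathbb Z[[\kappa,q]]$ is determined by its values at $\kappa=q^n$, $n\ge1$. Fix such a $\kappa$ and an integer $J\ge1$. We prove (7) modulo $q^J$.

Put $X=q^{-\nu}$ and $Y=\kappa q^\nu$, where $\nu\ge J$ will be chosen large. The $q$-adic orders of the coefficients of $\Phi$ grow quadratically. So by (6), the series $S(X,Y)$ and $S(X,0)$ converge in $\mathbb Q((q))$, and
$$\frac{S(X,Y)}{S(X,0)}=\Phi(Y)\frac{G(\kappa)}{G(0)}\equiv\frac{G(\kappa)}{G(0)}\pmod{q^J}.\tag{9}$$

Let $V_\sigma$ and $V_\sigma^\circ$ be the vectors given by (5) at $(X,Y)$ and $(X,0)$. Note that $V_2^\circ=0$. All their components have nonnegative coefficients. The first components of $\sum V_\sigma$ and $\sum V_\sigma^\circ$ are partial sums of $S(X,Y)$ and $S(X,0)$, and converge to them.

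Write $f=O(h)$ if each component of $f$ has $q$-adic order at least that of the corresponding component of $h$. Write $f\approx h$ if $f-h=O(q^Jh)$. Among series with nonnegative coefficients there is no cancellation. So both relations are preserved by sums and by matrices whose entries have nonnegative coefficients.

We claim that, for suitable $\nu$, after every sufficiently late stage,
$$V_0\approx\Gamma V_0^\circ,\qquad V_1\approx\Gamma V_1^\circ,\qquad V_2=O(q^JV_1).\tag{10}$$

*Starting the induction.* The matrix $\Pi_k$ has one nonzero entry in each row and column, and $h_k\equiv\mathbf 1\pmod q$. So Lemma 5 provides $k_0\ge J$ with
$$u_{k_0}(\kappa)\approx\Gamma u_{k_0}(0),\qquad v_{k_0}(\kappa)\approx\Gamma v_{k_0}(0),$$
all components being nonzero. Fix this $k_0$. For large $\nu$, the leading terms $X^{k_0+1}u_{k_0}$ and $X^{k_0+2}v_{k_0}$ dominate $V_0$ and $V_1$, and likewise for $V^\circ$. The vector $V_2$ has smaller degree than $V_1$. So (10) holds after stage $k_0$ once $\nu$ is large enough. Fix such a $\nu$.

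*The inductive step.* Every vector $f$ occurring in stage $k$ satisfies $N_kf=O(f)$. Indeed, this condition says
$$\operatorname{ord}f_2\le\operatorname{ord}f_1\le k+\operatorname{ord}f_2.$$
It holds for $\mathbf 1$. It is preserved by sums without cancellation, by scalar multiples, by $N_k$, and by increasing $k$.

Assume (10) before stage $k>k_0$. Since $\operatorname{ord}Y\ge J$ and $\operatorname{ord}X\le0$,
$$D=V_2+YzA+Yz^2V_1=O(q^JB).$$
Also $1-\kappa z^2\equiv1\pmod{q^J}$. So (5) gives
$$V_0'\approx A+zV_1,\qquad V_1'\approx(1+Xz)B,\qquad V_2'=O(q^JV_1').$$
The vectors $V^\circ$ satisfy the first two of these relations with equality. Hence (10) holds after stage $k$.

Summing (10) and passing to the limit gives $S(X,Y)\approx\Gamma S(X,0)$. By (9), $G(\kappa)/G(0)\equiv\Gamma\pmod{q^J}$. As $J$ is arbitrary, (7) follows.

Lemma 2, (6) and (7) now give
$$P=\frac{\Phi(X)\Phi(Y)}{(q;q)_\infty\,(XY,XYq;q^3)_\infty}.$$
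With $X=aq$ and $Y=bq$, this is Theorem B. ∎
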